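\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{problem}{Problem}
\newcommand{\done}{\hfill\rule{4pt}{8pt}\medskip}

\begin{document}

\title{\bf Eigenvalues and cycles of consecutive lengths through one vertex}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{120mm}
\small\noindent{\bf Abstract:}
Li and Ning proved that a graph of large order $n$ with spectral radius
greater than $\sqrt{\lfloor n^2/4\rfloor}$ has cycles of all lengths from $3$
to $(\frac14-\varepsilon)n$. We give a one-page proof whose only
graph-theoretic input is the Erd\H{o}s--Gallai theorem. It works for every $n$,
with $\varepsilon=0$, and all the cycles pass through one vertex. We also
shorten the proof of their stability version of Woodall's theorem and weaken
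its hypothesis on $n$. Finally, a finer count extends our first proof to all
lengths up to $\frac{3-\sqrt5}{2}n-18$. This recovers the sharp constant of
Ning and Zhai without the regularity lemma.
\end{minipage}
\end{center}

\section{Introduction}

A graph with $n$ vertices and more than $n^2/4$ edges has cycles of all lengths
from $3$ to $\lfloor\frac{n+3}{2}\rfloor$ (see \cite{B78}). In 2008, Nikiforov
asked for the corresponding statement about the spectral radius $\rho(G)$.

\begin{problem}[Nikiforov \cite{N08}]\label{Prob}
Find the largest $C$ with the following property: if $\varepsilon>0$ and $n$ is
large, then each graph $G$ of order $n$ with
$\rho(G)>\sqrt{\lfloor n^2/4\rfloor}$ contains $C_\ell$ for all
$\ell\in[3,(C-\varepsilon)n]$.
\end{problem}

Nikiforov showed that $\frac1{320}\le C\le\frac{3-\sqrt5}{2}$. The lower bound
was raised to $\frac1{160}$ by Ning and Peng \cite{NP20}, to $\frac17$ by Zhai
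and Lin \cite{ZL23}, and to $\frac14$ by Li and Ning. The last result is the
main subject of this paper.

\begin{thm}[Li and Ning {\cite[Theorem 1.6]{LN21}}, \cite{LN23a}]\label{Thm:LN}
For $0<\varepsilon<\frac14$ and $n\ge n_0(\varepsilon)$, each graph $G$ of order
$n$ with $\rho(G)>\sqrt{\lfloor n^2/4\rfloor}$ contains $C_\ell$ for all
$\ell\in[3,(\frac14-\varepsilon)n]$.
\end{thm}

Its proof treats even and odd cycles separately. It uses spectral inequalities
of Hong, of Nosal and of Sun and Das, cycle theorems of Voss and Zuluaga and of
Gould, Haxell and Scott, and Nikiforov's bound $C\ge\frac1{320}$. Zhang
\cite{Z24} reached $\frac13$ by adding a decomposition argument to this
machinery (see the account in \cite{NZ26}). Recently, Ning and Zhai \cite{NZ26}
proved $C=\frac{3-\sqrt5}{2}$, using the regularity lemma, connected matchings
and, again, Nikiforov's bound.

We use none of these tools to prove the following stronger form of
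Theorem~\ref{Thm:LN}.

\begin{thm}\label{Thm:main}
Let $G$ be a graph of order $n$ with $\rho(G)>\sqrt{\lfloor n^2/4\rfloor}$. Then
$G$ has a vertex which lies on a $C_\ell$ for every $\ell\in[3,\frac n4]$.
\end{thm}

The starting point is due to Nikiforov \cite{N09,N10}, who found even cycles by
choosing a vertex $u$ from the row sums of a quadratic polynomial in the
adjacency matrix and looking for paths with both ends in $N(u)$. Our additional
observation is that one edge inside $N(u)$, suitably connected to a long cycle,
yields all shorter lengths of both parities. A single averaging step provides
both the edge and the cycle.

The other principal result of \cite{LN21} concerns very long cycles. Woodall
\cite{W76} showed that, for $n\ge2k+3$, more than
$\binom{n-k-1}2+\binom{k+2}2$ edges force all cycle lengths from $3$ to $n-k$.
To state the stability version we need some graphs.

\begin{definition}
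Let $\mathcal F_{n,k}$ be the family of graphs of order $n$ obtained from
$K_{n-k}$ by adding disjoint cliques, each completely joined to one vertex of
the $K_{n-k}$. Put $L_{n,k}=K_1\vee(K_{n-k-1}+K_k)$ and
$\varGamma_{n,p}=K_2\vee(K_{n-p-2}+pK_1)$.
\end{definition}

\begin{thm}\label{Thm:stability}
Let $k\ge0$, and let $G$ be a graph of order $n\ge6k+17$ with
$$e(G)\ge\binom{n-k-2}2+\binom{k+3}2.$$
Then $G$ is weakly pancyclic with girth $3$. If $G$ has no $C_{n-k}$, then\\
(a) $G\subseteq F$ for some $F\in\mathcal F_{n,k+1}$; or\\
(b) $G=L_{n,k+2}$; or\\
(c) $k=0$ and $G\subseteq\varGamma_{n,2}$; or\\
(d) $k=1$ and $G=\varGamma_{n,3}$.
\end{thm}

Li and Ning \cite[Theorem 1.4]{LN21} (see also \cite{LN23b}) proved this under
the extra assumption $n\ge\frac{(k+4)(k+5)}2$, using the Bondy--Chv\'atal closure
and a clique lemma from their earlier work. We apply Kopylov's vertex-deletion
method \cite{K77} to a largest block instead. This method has been used for
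other stability theorems on cycles in \cite{FKLV18,MN20}.

Inserting Kopylov's method into the proof of Theorem~\ref{Thm:main} gives the
theorem of Ning and Zhai, with a constant in place of $\varepsilon n$.

\begin{thm}\label{Thm:sharp}
Let $G$ be a graph of order $n$ with $\rho(G)>\sqrt{\lfloor n^2/4\rfloor}$. Then
$G$ has a vertex which lies on a $C_\ell$ for every
$\ell\in[3,\frac{3-\sqrt5}2n-18]$.
\end{thm}

Graphs are finite and simple. We write $|G|$, $e(G)$ and $c(G)$ for the order,
the number of edges and the length of a longest cycle of $G$, with $c(G)=0$ for
a forest. The largest eigenvalue of the adjacency matrix $A(G)$ is $\rho(G)$.
The symbols $+$ and $\vee$ denote disjoint union and join. A graph with a cycle
is \emph{weakly pancyclic with girth $3$} if it contains $C_\ell$ for all
$\ell\in[3,c(G)]$.

Section~\ref{Sec:main} contains the whole proof of Theorem~\ref{Thm:main}, and
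hence of Theorem~\ref{Thm:LN}. Theorems~\ref{Thm:stability} and~\ref{Thm:sharp}
are proved in Sections~\ref{Sec:Woodall} and~\ref{Sec:sharp}. We close with a
remark on the additive constant.

\section{Cycles through one vertex}\label{Sec:main}

We quote one classical result.

\begin{thm}[Erd\H{o}s and Gallai \cite{EG59}]\label{Thm:EG}
Let $\ell\ge3$ be an integer. If $2e(H)>(\ell-1)(|H|-1)$, then $c(H)\ge\ell$.
\end{thm}

Let $u$ be a vertex of a graph $G$ of order $n\ge2$, and put $N=N_G(u)$. Let
$G_u$ be the spanning subgraph of $G-u$ formed by the edges with at least one
end in $N$. Call an edge \emph{inner} if both its ends are in $N$, and call a
component $H$ of $G_u$ \emph{heavy} if
$$\sum_{v\in N\cap V(H)}d_G(v)>\frac{|H|}{n-1}\left\lfloor\frac{n^2}4\right\rfloor .$$

\begin{lem}\label{Lem:key}
If $H$ is a heavy component of $G_u$, then $u$ lies on a $C_\ell$ in $G$ for
every $\ell\in[3,c(H)]$.
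\end{lem}

\begin{proof}
We first show that $H$ has an inner edge. Otherwise, with $h=|H|$ and
$a=|N\cap V(H)|$,
$$\sum_{v\in N\cap V(H)}d_G(v)\le a(h-a+1)
\le\left\lfloor\frac{(h+1)^2}4\right\rfloor
\le\frac h{n-1}\left\lfloor\frac{n^2}4\right\rfloor,$$
a contradiction. The last step holds because
$\frac1h\lfloor\frac{(h+1)^2}4\rfloor$ lies between $\frac{h+2}4$ and
$\frac{h+3}4$, and so is non-decreasing in $h$.

Let $C$ be a cycle of length $c=c(H)\ge\ell$ in $H$. Let $yz$ be an inner edge
of $H$, chosen in $E(C)$ if possible.

\underline{Case A. $yz$ is not a chord of $C$.}
Then $H$ has a path $v_1v_2\cdots v_c$ whose first edge is $yz$. Indeed, if
$yz\in E(C)$, follow $C$. If not, at most one of $y,z$ is on $C$, and we continue
the edge along a shortest path from $\{y,z\}$ to $C$ and then around $C$.
Now $v_1,v_2\in N$, and the edge $v_{\ell-1}v_\ell$ has an end in $N$. So one of
$$uv_1v_2\cdots v_{\ell-1}u\qquad\text{and}\qquad uv_2v_3\cdots v_\ell u$$
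is a $C_\ell$.

\underline{Case B. $yz$ is a chord of $C$.}
Then $C$ has no inner edge, so its vertices lie alternately in and outside $N$,
and $c$ is even. We need a path of length $\ell-2$ in $H$ with both ends in $N$.
For even $\ell$, take an arc of $C$ starting at $y$. For odd $\ell$, orient $C$
and extend the edge $yz$ forwards along $C$ from each of its ends by an even
number of steps, stopping before the other end is reached. This gives every odd
length from $1$ to $c-3$, and $\ell-2$ is among them.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{Thm:main}.}
The row of $A(G)^2$ indexed by $u$ has sum $\sum_{v\in N(u)}d_G(v)$, and the
largest row sum is at least the eigenvalue $\rho(G)^2$. So some $u$ satisfies
$\sum_{v\in N}d_G(v)>\lfloor n^2/4\rfloor$. As the components of $G_u$ have $n-1$
vertices in total, one of them, say $H$, is heavy. Each $v\in N\cap V(H)$ has
$d_G(v)=d_H(v)+1$, and therefore
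$$2e(H)+|H|\ge\sum_{v\in N\cap V(H)}d_G(v)>\frac n4\,|H|.$$
For $\ell\in[3,\frac n4]$ this gives $2e(H)>(\ell-1)|H|$. Thus $c(H)\ge\ell$ by
Theorem~\ref{Thm:EG}, and $u$ lies on a $C_\ell$ by Lemma~\ref{Lem:key}.\done

\section{Woodall's theorem revisited}\label{Sec:Woodall}

Here we quote two results. We write $d_P(v)$ for the number of neighbors of $v$
on a path $P$.

\begin{lem}[Bondy \cite{B71a,B71b}]\label{Lem:Bondy}
A graph of order $n$ with more than $n^2/4$ edges is weakly pancyclic with
girth $3$.
\end{lem}

\begin{lem}[Kopylov \cite{K77}]\label{Lem:path}
If $P$ is a path with ends $v,w$ in a $2$-connected graph $Q$, then
$c(Q)\ge\min\{|P|,d_P(v)+d_P(w)\}$.
\end{lem}

Say that a graph \emph{$j$-reduces} to a vertex set $K$ if the vertices outside
$K$ can be deleted one by one, each having degree at most $j$ when it is
deleted. The next lemma and its method of proof are also Kopylov's (see
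\cite{FKL19} for a similar formulation). We include the argument for
completeness.

\begin{lem}[Kopylov \cite{K77}]\label{Lem:reduce}
Let $Q$ be $2$-connected and let $r$ be an integer with $c(Q)<r\le|Q|$. Then,
for some integer $j\in[2,\frac r2]$, the graph $Q$ $j$-reduces to a set $K$ of
$r-j$ vertices. Moreover, if $j<\lfloor\frac r2\rfloor$, then making $K$ a clique
creates no cycle of length at least $r$.
\end{lem}

\begin{proof}
By adding edges, we may assume that $Q$ is edge-maximal subject to $c(Q)<r$. Let
$V_i$ be the set left after repeatedly deleting vertices of degree at most $i$.
It contains every set that induces minimum degree greater than $i$.

If $i+i'\ge r-2$, then each vertex of $V_i$ is adjacent to every other vertex of
$V_{i'}$. For otherwise, by maximality, a longest path $P$ with ends $v\in V_i$
and $w\in V_{i'}$ has at least $r$ vertices. As $P$ cannot be extended,
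$d_P(v)>i$ and $d_P(w)>i'$, and Lemma~\ref{Lem:path} gives $c(Q)\ge r$.

Put $t=\lfloor\frac r2\rfloor\ge2$. If $V_t=\emptyset$, take $j=t$ and stop the
deletions when $r-t$ vertices remain. Otherwise $K=V_t$ is a clique, and
$t+2\le|K|<r$. Put $j=r-|K|$, so that $1\le j<t$ and $K\subseteq V_j$. Since
$K\subseteq V_{r-j-2}$, a vertex of $V_j\setminus K$ would be adjacent to all of
$K$ and so would belong to $V_t$. Hence $V_j=K$. Finally, $j\ne1$ because
$V_1=V(Q)$.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{Thm:stability}.}
Put $r=n-k\ge5k+17$ and $m=\binom{r-2}2+\binom{k+3}2$. Since
$r-2\ge\frac{5(n+1)}6$, we have $e(G)\ge m>n^2/4$, and Lemma~\ref{Lem:Bondy}
gives the first assertion. Suppose that $G$ has no $C_r$, so that $c(G)<r$. Let
$Q$ be a block of largest order $q$. Recall that the blocks $B$ of $G$ satisfy
$\sum_B(|B|-1)\le n-1=(r-3)+(k+2)$.

If $q\le r-2$, strict convexity gives $e(G)\le\sum_B\binom{|B|}2\le m$, with
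equality only if $G$ consists of two complete blocks of orders $r-2$ and $k+3$.
This is (b). If $q=r-1$, then (a) holds, since each component of $G-V(Q)$ has at
most one neighbor in $Q$.

So let $q\ge r$, and take $j$ and $K$ from Lemma~\ref{Lem:reduce}. The other
blocks have at most $\binom{n-q+1}2$ edges together, and hence
\begin{equation}\label{eq:edges}
m\le e(G)\le\binom{r-j}2+j(q-r+j)+\binom{n-q+1}2.
\end{equation}
By convexity in $q\in[r,n]$, the right side is at most
$f(j)=\binom{r-j}2+j^2+\max\{jk,\binom{k+1}2\}$. The function $f$ is convex,
$m-f(3)\ge r-12>0$, and
$$m-f\Big(\frac r2\Big)=\frac{r(r-4k-18)}8+3+\binom{k+3}2>0.$$
(The fraction is negative only for $k=0$, $r=17$, when it is $-\frac{17}8$.)
Thus $j=2$. With $p=q-r+2\in[2,k+2]$, inequality \eqref{eq:edges} gives
$p(p-2k-1)\ge0$. So $(k,p)$ is $(0,2)$ or $(1,3)$, and in both cases $G=Q$.

Make $K$ a clique. It has $r-2$ vertices, and there is still no cycle of length
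at least $r$. The $p$ vertices outside $K$ are independent, for the ends of an
edge among them could be joined to $K$ by two disjoint paths, giving such a
cycle. So each has at least two neighbors in $K$. If two of them were joined to
different pairs in $K$, both could be inserted into a Hamilton cycle of $K$,
giving a $C_r$. Hence all have the same two neighbors, and
$G\subseteq\varGamma_{n,p}$. This is (c) if $k=0$. If $k=1$, then
$e(\varGamma_{n,3})=m$, and (d) follows.\done

\section{The sharp constant}\label{Sec:sharp}

We keep Lemma~\ref{Lem:key} and estimate $c(H)$ more carefully. For vertex sets
$S,T$, let $e(S,T)$ be the number of ordered pairs of adjacent vertices in
$S\times T$.

\begin{lem}\label{Lem:count}
Let $k$ be a positive integer, and let $F$ be a subgraph of order $q$ of a block
$Q$ with $c(Q)<2k$. Then one of the pairs
$(\alpha,\beta)=(\frac{3k}2,\frac{kq}2)$ and $(\alpha,\beta)=(k,k(q-k))$ satisfies
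$$e(S,T)\le\alpha|S\cap T|+\beta\quad\text{in $F$ whenever }S\cup T=V(F).$$
\end{lem}

\begin{proof}
For some $j\in[0,k]$, the graph $F$ $j$-reduces to a set $K$ with $|K|\le2k-j$.
Indeed, if $q\le2k$, take $j=0$ and $K=V(F)$; otherwise apply
Lemma~\ref{Lem:reduce} to $Q$ with $r=2k$ and restrict to $F$.

Go through the vertices outside $K$ in the order of deletion, removing each from
$S$ and then from $T$ whenever it is present. Each single removal lowers
$e(S,T)$ by at most $j$. After $m$ removals the sizes of the two sets add up to
$\sigma=q+|S\cap T|-m$, where $S,T$ denote the original sets. So at any stage
$$e(S,T)\le\sigma^2/4+jm.$$

\underline{Case A. $j\le k/2$.}
Carry out all removals. Then $\sigma=|K|+i$, where
$i=|S\cap T\cap K|\le|K|\le2k$. Hence
$\sigma^2/4\le|K|(|K|+3i)/4\le k\sigma/2+ki$, and
$e(S,T)\le\frac k2(\sigma+m)+k|S\cap T|$. This is the bound for the first pair.

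\underline{Case B. $j>k/2$.}
Here $q>2k$. Stop when $\sigma=2k$ or no removal is left. We have
$$\sigma^2/4+jm=k(\sigma+m-k)+(\sigma/2-k)^2-(k-j)m,$$
and the first term on the right is the bound for the second pair. So it suffices
to show $(\sigma/2-k)^2\le(k-j)m$. This is clear if $\sigma=2k$. Otherwise
$0<\sigma/2-k\le|K|-k\le k-j$ and $m\ge q-|K|>j>k-j$.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{Thm:sharp}.}
Put $\rho=\rho(G)$ and $\gamma=\frac{3-\sqrt5}2$, and note that $2\rho>n-1$. Let
$x$ be a non-negative eigenvector for $\rho$ with largest entry $x_u=1$. Put
$N=N_G(u)$ and $X(U)=\sum_{v\in N\cap U}x_v$. Since $X(V(G_u))=\rho$, some
component $H$ of $G_u$, of order $h$, satisfies
$$X(V(H))\ge\frac{\rho h}{n-1}>\frac h2.$$
It is heavy because $d_G(v)\ge\rho x_v$ for all $v$. By Lemma~\ref{Lem:key}, it
remains to show $c(H)\ge\gamma n-18$. Put $k=\lfloor c(H)/2\rfloor+1$ and
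$\kappa=k/\rho$. It suffices to prove
\begin{equation}\label{eq:goal}
2(\gamma-\kappa)<15/\rho,
\end{equation}
for then $c(H)\ge2k-2>2\gamma\rho-17>\gamma n-18$. We may assume
$\kappa<\gamma<\frac25$.

Root $H$ at any vertex. For each block $B$, let $z_B$ be its vertex nearest to
the root. The root and the sets $V(B)\setminus\{z_B\}$ partition $V(H)$. An edge
between different parts joins some $z_B$ to $V(B)\setminus\{z_B\}$, so $H$ has at
most $h-1$ such edges. For a part $U$, let $D(U)$ count the edges of $G$ from
$N\cap U$ to $V(G)\setminus U$. These are edges at $u$ or edges of $H$ between
parts, so $\sum_UD(U)\le3h$.

Fix a part $U$ of size $q$, and take $(\alpha,\beta)$ from Lemma~\ref{Lem:count}
for $H[U]$. Put $S=N\cap U$, let $d_S(w)$ be the number of neighbors of $w$ in
$S$, and put $T=(U\setminus S)\cup\{w\in S:d_S(w)>\alpha\}$. Summing the
eigenvalue equations over $S$ and using $0\le x_w\le1$, we get
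\begin{align*}
(\rho-\alpha)X(U)
&\le\sum_{w\in U\setminus S}d_S(w)x_w+\sum_{w\in S}(d_S(w)-\alpha)x_w+D(U)\\
&\le e(S,T)-\alpha|S\cap T|+D(U)\le\beta+D(U).
\end{align*}
Let $g(\kappa)=\frac{\kappa(2-\kappa)}{1-\kappa}=\frac1{1-\kappa}-(1-\kappa)$.
Both pairs satisfy $\frac{2\beta}{\rho-\alpha}\le g(\kappa)q$. For the second
pair this follows from $q<2\rho$. For the first it reads
$\frac{2\kappa}{2-3\kappa}\le g(\kappa)$, that is, $3\kappa^2-6\kappa+2\ge0$,
which holds for $\kappa<\frac25$. Also $\rho-\alpha\ge\frac25\rho$. Hence
$2X(U)\le g(\kappa)q+5D(U)/\rho$, and summing over the parts gives
$$h<2X(V(H))\le g(\kappa)h+15h/\rho.$$
Since $g(\gamma)=1$ and $g'\ge2$ on $[0,1)$, we obtain
$2(\gamma-\kappa)\le1-g(\kappa)<15/\rho$, which is \eqref{eq:goal}.\done

\section{A concluding remark}

Theorem~\ref{Thm:sharp} is best possible up to the additive constant. Take
Nikiforov's example $K_s\vee(n-s)K_1$ \cite{N08} with
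$s=\lceil\gamma n/2\rceil+1$ and $n$ large. Its spectral radius is the larger
root of $t^2-(s-1)t-s(n-s)$, which exceeds $n/2$, while its cycles have length at
most $2s<\gamma n+4$. We have not optimized the constant $18$, and we do not know
the exact range of lengths for each $n$.

\end{document}
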